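# Sharp conditions and rates for the local limit of nonlocal models with approximated interaction neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** In computations with nonlocal diffusion models, the interaction ball of radius $\delta$ is often replaced by a polygon. Du, Xie and Yin gave sufficient conditions for the resulting solutions to have the correct local limit as $\delta\to0$. We give a necessary and sufficient condition, valid in any dimension and for measurable subsets of the ball. Under a nondegeneracy assumption with an optimal constant, the limit is correct if and only if the average discarded fraction of the ball tends to zero. We also find the exact order of the $L^2$ error on Lipschitz domains with $L^2$ data. For the constant kernel and well-shaped polytopes with $n$ vertices, it is $\delta+n^{-2/(d-1)}$. We then determine the orders of seven standard ball approximations and prove a finite element estimate conjectured by Du, Xie, Yin and Zhang.

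## 1. Introduction

Nonlocal models describe interactions over a finite distance $\delta$, called the horizon, and are used in fracture mechanics and anomalous diffusion [4]. When $\delta\to0$, their solutions $u_\delta$ approach the solution $u_0$ of a local equation. An approximation that preserves this limit is called asymptotically compatible (AC) [14].

Intersecting a ball with a mesh is costly, so finite element codes often replace $B_\delta(x)$ by a polygon $N(x)$ [3]. Write $u_N$ for the solution of the modified model. Our subject is the diagonal arrow in the diagram

$$
\begin{array}{ccl}
u_N&\xrightarrow{\ N\to B_\delta\ }&u_\delta\\
&\searrow&\big\downarrow\ \delta\to0\\
&&u_0 .
\end{array}
$$

Du, Xie and Yin [5] obtained convergence, without a rate, for polygons inside the ball. They require that the inradius divided by $\delta$ tend to one uniformly in $x$, or, for convex polygons, that the relative area do so. For a bounded number $n$ of sides, their negative result concerns the action of the operator on a quadratic polynomial. It does not bound $u_N-u_0$ from below.

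Du, Xie, Yin and Zhang [6] later estimated the error for $C^4$ solutions. Their geometric error term is $\delta^{-1}n^{-\lambda}$, where $\lambda=2$ or $4$ depending on the kernel. The factor $\delta^{-1}$ comes from the odd moments of the kernel, which need not vanish, and they removed it only for a different, non-self-adjoint operator. On numerical evidence they conjectured the $L^2$ bound $\delta^2+h^2+(h/\delta)^\lambda$ for finite elements of size $h$. Neumann problems are studied in [13]. For exact balls, Han, Scott and Tian [9] recently obtained $L^2$ rates by duality, including the rate $O(\delta)$ on $C^{1,1}$ domains.

We prove the following.

1. For subsets of the ball, convergence holds if and only if the mean discarded volume fraction tends to zero (Theorem 3.4). The only other assumption is that $N(x)$ fill a fixed fraction $\theta>1/2$ of a concentric ball of comparable size. The result fails for $\theta=1/2$.
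2. The error in operator norm is bounded above and below by multiples of $\delta+\kappa$, where $\kappa$ is an explicit weighted second moment of the discarded set (Theorem 3.3). This holds if the kernel is integrable or the neighborhoods contain a ball $B_{\rho\delta}(x)$. That hypothesis cannot be dropped altogether.
3. A bounded number of vertices prevents convergence for every nonzero right-hand side, and we find the optimal rate in the number of vertices in every dimension (Corollary 3.5).
4. An expansion of the error (Theorem 3.6) also covers neighborhoods that protrude from the ball. It gives the orders of all seven strategies listed in [5] (Theorem 4.3).
5. The estimate conjectured in [6] holds (Theorem 4.4).

The proofs compare energies and need no pointwise consistency. Several tools are borrowed. The smoothing kernel in Section 3.1 comes from work on graph Laplacians [1, 8]. The boundary argument there is in the spirit of [10, 11]. Chaining through common neighbors is a familiar way to prove coercivity, see [2]. The comparison with the local dual solution in Section 4.3 follows [9].

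Section 2 contains notation and basic estimates. The convergence diagram is analyzed in Section 3, and examples and applications follow in Section 4. Two lower bounds are proved in the appendix.

## 2. Background and notation

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Functions in $L^2(\Omega)$ are extended by zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and also $\|\cdot\|$ for the operator norm on $L^2(\Omega)$. Put $D_zv(x)=v(x+z)-v(x)$. The local solution $u_0=S_0f\in H_0^1(\Omega)$ satisfies $-\Delta u_0=f$.

Throughout, $\delta$ is sufficiently small. The constants $c,C>0$ depend only on $\Omega$, the kernel profile and the constants in the hypotheses. We write $a\asymp b$ for $cb\le a\le Cb$.

### 2.1. Assumptions on the kernels

The profile $\gamma:(0,2)\to[0,\infty)$ is measurable, is positive on $(0,1)$, and satisfies

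$$
\int_{B_1}z_1^2\gamma(|z|)\,dz=1,\qquad \int_{B_2}|z|^2\gamma(|z|)\,dz<\infty. \tag{2.1}
$$

Set $\gamma_\delta(z)=\delta^{-d-2}\gamma(|z|/\delta)$. The values of $\gamma$ on $[1,2)$ matter only for neighborhoods that protrude from the ball, and otherwise we take them to be zero. We call the kernel *integrable* if $\int_{B_1}\gamma(|z|)\,dz<\infty$. For $0<\eta\le1/2$, let

$$
\tau(\eta)=\int_{1-\eta<|z|<1+\eta}\gamma(|z|)\,dz .
$$

### 2.2. Nonlocal problems with approximated neighborhoods

For each $\delta$, let $N(x)\subset B_{2\delta}(x)$, $x\in\mathbb R^d$, be sets such that $\{(x,y):y\in N(x)\}$ is measurable. The family is *inner* if $N(x)\subset B_\delta(x)$ for all $x$. Define

$$
(u,v)_N=\int_{\mathbb R^d}\int_{N(x)}\big(u(y)-u(x)\big)\big(v(y)-v(x)\big)\gamma_\delta(y-x)\,dy\,dx .
$$

This is the bilinear form of the symmetrized operator in [5], whose kernel is $\frac12\big(\mathbf 1_{N(x)}(y)+\mathbf 1_{N(y)}(x)\big)\gamma_\delta(y-x)$. Let $\|v\|_N^2=(v,v)_N$ and $V_N=\{v\in L^2(\Omega):\|v\|_N<\infty\}$, which contains $H_0^1(\Omega)$. The solution $u_N=S_Nf\in V_N$ is defined by $(u_N,v)_N=(f,v)$ for all $v\in V_N$. It satisfies

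$$
(f,u_N)=\max_{v\in V_N}\big\{2(f,v)-\|v\|_N^2\big\}. \tag{2.2}
$$

When $N(x)=B_\delta(x)$, we use the subscript $\delta$ in place of $N$.

The family is *nondegenerate* if there are $\rho\in(0,1]$ and $\theta>1/2$, independent of $\delta$, such that

$$
|N(x)\cap B_{\rho\delta}(x)|\ge\theta|B_{\rho\delta}|\qquad\text{for all }x. \tag{2.3}
$$

To measure the change in the model, put $\mathcal D(u,v)=(u,v)_\delta-(u,v)_N$ and

$$
M(x)=\int\big(\mathbf 1_{B_\delta(x)}-\mathbf 1_{N(x)}\big)(y)\,(y-x)(y-x)^T\gamma_\delta(y-x)\,dy,
\qquad
\mathcal M(v)=\int_\Omega\nabla v^TM\nabla v .
$$

For inner families, $\mathcal D$ is nonnegative and $0\le M\le I$. In that case we set

$$
\kappa=\sup_{\|f\|=1}\mathcal M(S_0f),\qquad \alpha_\delta(x)=\frac{|B_\delta(x)\setminus N(x)|}{|B_\delta|}.
$$

Note that $\kappa\le C\sup_\Omega|M|$.

### 2.3. Basic estimates

Expanding the square gives the error identity

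$$
(f,u_N-u_0)=\|u_N-u_0\|_N^2+\|\nabla u_0\|^2-\|u_0\|_N^2. \tag{2.4}
$$

If $V_N=V_\delta$, then $e=u_N-u_\delta$ satisfies $(e,v)_N=\mathcal D(u_\delta,v)$ for all $v\in V_N$. Taking $v=e$ and $v=u_N$ gives

$$
\|e\|_N^2=\mathcal D(u_\delta,e),\qquad (f,e)=\mathcal D(u_\delta,u_\delta)+\|e\|_N^2. \tag{2.5}
$$

**Lemma 2.1.** Assume (2.3). For $v\in L^2(\mathbb R^d)$, $z\in\mathbb R^d$ and measurable $A\subset B_2$,

$$
\|D_zv\|\le C(\delta+|z|)\|v\|_N,\qquad
\int_{\delta A}\|D_zv\|^2\gamma_\delta(z)\,dz\le C\|v\|_N^2\int_A\gamma(|z|)\,dz. \tag{2.6}
$$

Moreover, $\|v\|\le C\|v\|_N$ on $V_N$. Hence $S_N$ is well defined, self-adjoint and uniformly bounded.

*Proof.* Fix $\theta'\in(1/2,\theta)$. For a sufficiently small $\gamma_0>0$, each set
$$
E(x)=\{y\in N(x)\cap B_{\rho\delta}(x):\gamma(|y-x|/\delta)\ge\gamma_0\}
$$
has measure at least $\theta'|B_{\rho\delta}|$. Choose $s>0$ with $(\rho+s)^d<2\theta'\rho^d$. If $|z|\le s\delta$, both $E(x)$ and $E(x+z)$ lie in $B_{(\rho+s)\delta}(x)$, so their intersection has measure at least $c\delta^d$. Averaging over that intersection gives
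$$
|D_zv(x)|^2\le C\delta^{-d}\sum_{x'\in\{x,x+z\}}\int_{E(x')}|v(y)-v(x')|^2\,dy .
$$
Integration in $x$ yields $\|D_zv\|\le C\delta\|v\|_N$. Subdividing a general $z$ proves the first estimate, and the second follows by integration. For the last inequality, take $|z|=2\operatorname{diam}\Omega$. Fatou's lemma then shows that $V_N$ is complete. ∎

With $\hat v$ the unitary Fourier transform, define
$$
G(v)=\int\min\{\delta^2|\xi|^4,|\xi|^2\}\,|\hat v(\xi)|^2\,d\xi .
$$

**Lemma 2.2.** For $v\in H^1(\mathbb R^d)$, $L\ge1$ and $|z|\le L\delta$,

$$
\|\nabla v\|^2-\|v\|_\delta^2\asymp G(v),\qquad
\|D_zv-z\cdot\nabla v\|\le CL|z|\,G(v)^{1/2}. \tag{2.7}
$$

For $U\in H^4(\mathbb R^d)$ and $v\in V_\delta$,

$$
|(U,v)_\delta+(\Delta U,v)|\le C\delta^2\|U\|_{H^4}\|v\|. \tag{2.8}
$$

*Proof.* By (2.1), the form $(\nabla u,\nabla v)-(u,v)_\delta$ has the symbol $\int_{B_\delta}q(\xi\cdot z)\gamma_\delta(z)\,dz$, where
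$$
q(t)=t^2-2+2\cos t\asymp\min\{t^4,t^2\}.
$$
This symbol is comparable to $\min\{\delta^2|\xi|^4,|\xi|^2\}$. For the lower bound, restrict the integral to $|z|\ge\delta/2$ and $|\xi\cdot z|\ge|\xi||z|/2$. This proves the first estimate in (2.7), and also (2.8). The second estimate in (2.7) follows from $|e^{it}-1-it|\le\min\{t^2,2|t|\}$. ∎

## 3. Analysis of the convergence diagram

### 3.1. Local limit with exact balls

Put $\Theta(f)^2=\|u_\delta-u_0\|_\delta^2+G(u_0)$. By (2.4) and (2.7),

$$
(f,u_\delta-u_0)\asymp\Theta(f)^2. \tag{3.1}
$$

If $u_0\in C_c^\infty(\Omega)$, then (2.8) shows that $\Theta(f)=O(\delta)$. In general the boundary reduces this order.

**Theorem 3.1.** We have $\|S_\delta-S_0\|\asymp\delta$ and $\Theta(f)\le C\delta^{1/2}\|f\|$. For $f=1$, we have $G(u_0)\ge c\delta$.

*Proof.* We proceed in three steps.

First we smooth $u_\delta$ without increasing its energy. Let $\phi(z)=\int_{|z|}^1t\gamma(t)\,dt$ on $B_1$, and let $\phi=0$ elsewhere. Then $\int\phi=1$ by (2.1). Writing $\phi=\int_0^1t\gamma(t)\mathbf 1_{B_t}\,dt$ and applying the divergence theorem on each $B_t$, we obtain
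$$
\xi\int\phi(z)\cos(\xi\cdot z)\,dz=\int_{B_1}z\sin(\xi\cdot z)\gamma(|z|)\,dz .
$$
By Cauchy–Schwarz and (2.1), the squared length of this vector is at most
$$
\int_{B_1}\sin^2(\xi\cdot z)\gamma(|z|)\,dz\le\int_{B_1}\big(2-2\cos(\xi\cdot z)\big)\gamma(|z|)\,dz .
$$
Set $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$ and $v=\phi_\delta*u_\delta$. Plancherel's theorem and (2.6) give
$$
\|\nabla v\|\le\|u_\delta\|_\delta,\qquad \|v-u_\delta\|\le C\delta\|u_\delta\|_\delta .
$$

Next we move the support of $v$ into $\Omega$. Since $\Omega$ is Lipschitz, $\partial\Omega$ is covered by finitely many open sets $O_j$, with unit vectors $\nu_j$, such that $B_{c_0t}(x+t\nu_j)\cap\Omega=\emptyset$ for $x\in O_j\setminus\Omega$ and small $t>0$. Take nonnegative $\chi_j\in C_c^\infty(O_j)$ with sum one near $\partial\Omega$, and put $X=\sum_j\chi_j\nu_j$. Applying the cone property once for each $j$ gives
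$$
\operatorname{dist}(x+tX(x),\Omega)\ge c_0t\qquad\text{for }x\notin\Omega\text{ and small }t .
$$
Thus $w=v\circ(\mathrm{id}+2\delta X/c_0)$ belongs to $H_0^1(\Omega)$. A change of variables gives
$$
\|\nabla w\|^2\le(1+C\delta)\|\nabla v\|^2,\qquad \|w-v\|\le C\delta\|\nabla v\| .
$$
Since $\|u_\delta\|_\delta^2=(f,u_\delta)\le C\|f\|^2$, it follows that
$$
(f,u_0)\ge2(f,w)-\|\nabla w\|^2\ge(f,u_\delta)-C\delta\|f\|^2 .
$$
Together with (3.1) and self-adjointness, this proves the upper bounds.

Finally, let $f=1$ and $\psi=(1-\operatorname{dist}(\cdot,\partial\Omega)/\delta)_+$. Test the local equation with $(1-\psi)|_\Omega$ and use Plancherel's theorem:
$$
\tfrac12|\Omega|\le|(\nabla u_0,\nabla\psi)|
\le G(u_0)^{1/2}\big(\delta^{-2}\|\psi\|^2+\|\nabla\psi\|^2\big)^{1/2}
\le C\delta^{-1/2}G(u_0)^{1/2}.
$$
So $G(u_0)\ge c\delta$, and (3.1) gives $\|S_\delta-S_0\|\ge c\delta$. ∎

### 3.2. Loss of the AC property

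The following lower bound does not require nondegeneracy.

**Theorem 3.2.** Assume that the family is inner. Whenever $u_N$ exists,

$$
\|f\|\,\|u_N-u_0\|\ge(f,u_N-u_0)\ge c\big(G(u_0)+\mathcal M(u_0)\big). \tag{3.2}
$$

In particular, if $S_N$ is bounded, then $\|S_N-S_0\|\ge c(\delta+\kappa)$.

*Proof.* Apply the triangle inequality in $L^2$ over the discarded pairs $(x,y)$, and use (2.7) and (2.1). This gives

$$
\big|\mathcal D(u_0,u_0)^{1/2}-\mathcal M(u_0)^{1/2}\big|\le CG(u_0)^{1/2}. \tag{3.3}
$$

By (2.4) and (2.7), $(f,u_N-u_0)\ge cG(u_0)+\mathcal D(u_0,u_0)$. These two inequalities imply (3.2). The last assertion follows from the definition of $\kappa$ and the case $f=1$ of Theorem 3.1. ∎

### 3.3. Conditional AC property

**Theorem 3.3 (exact order).** Assume that the family is inner and that one of the following holds:

- (A) $N(x)\supset B_{\rho\delta}(x)$ for all $x$, with a fixed $\rho>0$;
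- (B) the family is nondegenerate and the kernel is integrable.

Then
$$
\|S_N-S_0\|\asymp\delta+\kappa .
$$

*Proof.* Only the upper bound remains. Apply (2.6) with $A=B_1\setminus B_\rho$ in case (A), and with $A=B_1$ in case (B). In both cases we obtain $\mathcal D(v,v)\le C\|v\|_N^2$, so $V_N=V_\delta$.

The first identity in (2.5) and Cauchy–Schwarz now give $\|e\|_N^2\le C\mathcal D(u_\delta,u_\delta)$. The second identity and (3.3) then give
$$
(f,u_N-u_\delta)\le C\mathcal D(u_\delta,u_\delta)
\le C\big(\mathcal D(u_0,u_0)+\|u_\delta-u_0\|_\delta^2\big)
\le C\big(\mathcal M(u_0)+\Theta(f)^2\big).
$$
By (3.2) and Theorem 3.1,
$$
0\le(f,(S_N-S_0)f)\le C(\delta+\kappa)\|f\|^2 .
$$
Since $S_N-S_0$ is self-adjoint, the result follows. ∎

We can now characterize the diagonal arrow for every kernel.

**Theorem 3.4 (convergence criterion).** Assume that the family is inner and nondegenerate. Along any sequence $\delta\to0$, the following are equivalent:

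- (i) $\int_\Omega\alpha_\delta(x)\,dx\to0$;
- (ii) $\|S_N-S_0\|\to0$;
- (iii) $u_N\to u_0$ in $L^2(\Omega)$ for every $f\in L^2(\Omega)$;
- (iv) $(f,u_N-u_0)\to0$ for one $f\in L^2(\Omega)$ that is nonzero almost everywhere.

*Proof.* The function $z_1^2\gamma(|z|)$ is integrable and positive almost everywhere on $B_1$. By rotation invariance, there are nondecreasing functions $m_\pm$ such that
$$
m_-(\alpha_\delta(x))\,I\le M(x)\le m_+(\alpha_\delta(x))\,I,
$$
where $m_-(a)>0$ for $a>0$ and $m_+(a)\to0$ as $a\to0$.

Clearly (ii) implies (iii), and (iii) implies (iv).

Assume (iv). By (3.2), $\int_\Omega m_-(\alpha_\delta)|\nabla u_0|^2\to0$. Since $u_0\in H^2_{\rm loc}(\Omega)$, its Hessian vanishes almost everywhere on $\{\nabla u_0=0\}$. This set is null because $f\ne0$ almost everywhere. Thus $\alpha_\delta\to0$ in measure, which is (i).

Assume (i). Then $M$ is bounded and tends to zero in measure. The set $\{\nabla S_0f:\|f\|\le1\}$ is precompact in $L^2$, because $L^2(\Omega)$ embeds compactly in $H^{-1}(\Omega)$. Hence $\kappa\to0$, and Theorem 3.3 gives (ii) for integrable kernels.

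For a general kernel, let
$$
\sigma_K=\int_{B_1}z_1^2\min\{\gamma(|z|),K\}\,dz ,
$$
and let $S_N^K$ be the solution operator for the integrable profile $\min\{\gamma,K\}/\sigma_K$. By (2.2) and (3.2), we have $S_0\le S_N\le\sigma_K^{-1}S_N^K$ as quadratic forms. Since $S_N^K\to S_0$ in norm,
$$
\limsup_{\delta\to0}\|S_N-S_0\|\le(\sigma_K^{-1}-1)\|S_0\| .
$$
As $K\to\infty$, we have $\sigma_K\to1$, and (ii) follows. ∎

If $\sup_x\alpha_\delta(x)\to0$, nondegeneracy is automatic. So Theorem 3.4 contains the inradius and area criteria of [5], and shows that neither convexity nor uniformity in $x$ is necessary. Since $S_0$ is compact, (ii) also gives $S_Nf_\delta\to S_0f$ whenever $f_\delta\to f$ weakly in $L^2$.

### 3.4. Polygons and polytopes

**Corollary 3.5.** Assume that each $N(x)$ lies in the convex hull of at most $n$ points of $\overline{B_\delta(x)}$. Put $t_n=n^{-2/(d-1)}$.

(a) For every $f\ne0$ for which $u_N$ exists,
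$$
\|u_N-u_0\|\ge c\,\tau(ct_n)\,\frac{\|\nabla u_0\|^2}{\|f\|}.
$$
In particular, if $n$ stays bounded, then $u_N$ does not converge to $u_0$.

(b) Assume also that $N(x)\supset B_{(1-Kt_n)\delta}(x)$ for a fixed $K$ with $Kt_n\le1/2$, and that $\gamma(t)\asymp(1-t)^a$ on $(1/2,1)$ for some $a>-1$. Then
$$
\|S_N-S_0\|\asymp\delta+n^{-2(a+1)/(d-1)} .
$$

*Proof.* Rescale to the unit ball, and call the points $v_i$. Each cap $\{\omega\in\mathbb S^{d-1}:\omega\cdot v_i>1-t\}$ has measure at most $Ct^{(d-1)/2}$. If $t=ct_n$ with $c$ small, the complement $W$ of all these caps contains half the measure of the sphere. Consequently $\int_W(p\cdot\omega)^2\,d\omega\ge c|p|^2$ for all $p$.

For $\omega\in W$ and $1-t<r<1$, the point $r\omega$ lies outside the convex hull. Therefore $M\ge c\tau(ct_n)I$, and (a) follows from (3.2).

In case (b), we also have $M\le\tau(Kt_n)I$ and $\tau(t)\asymp t^{a+1}$. Theorem 3.3 completes the proof. ∎

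Polytopes as in (b) exist. A maximal $r$-separated subset of the unit sphere has $O(r^{1-d})$ points, and its convex hull contains $B_{1-r^2/2}$. This settles the higher-dimensional case left open in [5, §3.4].

For the quasi-uniform inscribed polygons of [5], condition (A) holds and $\alpha_\delta(x)\asymp n_{\delta,x}^{-2}$, where $n_{\delta,x}$ is the number of sides at $x$. Hence convergence holds **if and only if $n_{\delta,x}\to\infty$ in measure on $\Omega$**. The condition $\sup_xn_{\delta,x}\to\infty$ is sufficient only with an additional assumption, such as the comparability of $\sup_xn_{\delta,x}$ and $\inf_xn_{\delta,x}$ used in [5].

### 3.5. Neighborhoods not contained in the ball

Added and discarded interactions may now cancel. Let $N^*(y)=\{x:y\in N(x)\}$, and define $M^*$ and $\mathcal M^*$ in the same way as $M$ and $\mathcal M$, with $N^*$ in place of $N$.

**Theorem 3.6.** Assume that
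$$
B_{(1-\eta)\delta}(x)\subset N(x)\subset B_{(1+\eta)\delta}(x)\qquad\text{for all }x,
$$
where $\eta\le1/2$. Put $\tau=\tau(\eta)$. Then $\|u_N-u_\delta\|_N\le C\tau\|f\|$, and

$$
\big|(f,u_N-u_\delta)-\mathcal M^*(u_0)\big|\le C\tau\big(\tau\|f\|+\Theta(f)\big)\|f\|. \tag{3.4}
$$

The same estimate holds with $\mathcal M$ in place of $\mathcal M^*$.

*Proof.* Condition (2.3) holds with $\rho=1/2$. Apply (2.6) to the shell $A=\{1-\eta<|z|<1+\eta\}$, both for $N$ and for the ball. Since $\tau\le C$, this gives

$$
\|v\|_N\asymp\|v\|_\delta,\qquad |\mathcal D(u,v)|\le C\tau\|u\|_\delta\|v\|_\delta. \tag{3.5}
$$

By (2.5), $\|e\|_N\le C\tau\|f\|$ and $(f,e)=\mathcal D(u_\delta,u_\delta)+O(\tau^2\|f\|^2)$. By (3.5), replacing $u_\delta$ with $u_0$ in this term costs at most $C\tau\Theta(f)\|f\|$.

In $\mathcal D(u_0,u_0)$, replace $u_0(y)-u_0(x)$ by $(y-x)\cdot\nabla u_0(y)$. By (2.7),

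$$
\begin{aligned}
|\mathcal D(u_0,u_0)-\mathcal M^*(u_0)|
&\le\int_{\delta A}\|D_zu_0-z\cdot\nabla u_0\|\,\|D_zu_0+z\cdot\nabla u_0\|\,\gamma_\delta(z)\,dz\\
&\le C\tau\,G(u_0)^{1/2}\|\nabla u_0\| .
\end{aligned} \tag{3.6}
$$

This proves (3.4). Using $\nabla u_0(x)$ instead gives the version with $\mathcal M$. ∎

For example, take the constant kernel in the plane and inscribed regular $n$-gons, with any orientations. The second moment computed in [5, §4.1] gives $M=\big(\frac{4\pi^2}{3n^2}+O(n^{-4})\big)I$. Hence
$$
\Big\|u_N-\Big(1+\frac{4\pi^2}{3n^2}\Big)u_0\Big\|\le C(\delta+n^{-4})\|f\| .
$$

## 4. Examples, applications and discussion

### 4.1. Sharpness of the hypotheses

**Example 4.1 (Theorem 3.4 fails for $\theta=1/2$).** Take $\Omega=B_1$, $f=1$, the constant kernel, and $H=\{x_1=1/2\}$. Let $N(x)$ be the part of $B_\delta(x)$ on the same side of $H$ as $x$. Then (2.3) holds with $\theta=1/2$, and $\int_\Omega\alpha_\delta=O(\delta)$. The proof of Lemma 2.1 works for shifts parallel to $H$, so the problem is well posed.

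Let $0\le\psi\in C_c^\infty(\Omega)$ be not identically zero on $H$, and put $v=u_0+t\psi\mathbf 1_{\{x_1<1/2\}}$. No interaction crosses $H$, so $\|v\|_N^2\le\int_{\Omega\setminus H}|\nabla v|^2$. Since $\partial_1u_0=-1/(2d)$ on $H\cap\Omega$, (2.2) and integration by parts give
$$
(f,u_N-u_0)\ge\frac td\int_H\psi-Ct^2 .
$$
For a small fixed $t>0$, this is a positive bound independent of $\delta$.

**Example 4.2 (nondegeneracy alone does not suffice in Theorem 3.3).** Let $\gamma(t)$ be the normalized multiple of $t^{-d-2}\log^{-2}(e/t)$. Fix a small $r>0$, and put $L=\log(e/r)$ and $\ell=rL^{1/4}$. Then
$$
\int_{B_r}z_1^2\gamma(|z|)\,dz=L^{-1},\qquad \int_{B_1\setminus B_r}\gamma(|z|)\,dz\le Cr^{-2}L^{-2}.
$$
Discard the interactions shorter than $r\delta$ that cross one of the hyperplanes $x_1\in\ell\delta\mathbb Z$. Condition (2.3) holds with $\rho=1$ and $\theta=3/4$. We have $M\le L^{-1}I$, and $M$ vanishes outside a periodic set of density $2L^{-1/4}$. By the precompactness used in Theorem 3.4, $\limsup_{\delta\to0}\kappa\le CL^{-5/4}$.

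Fix $0\ne u_0\in C_c^\infty(\Omega)$, and set
$$
v(x)=u_0\big(\ell\delta\lfloor x_1/(\ell\delta)\rfloor,x_2,\dots,x_d\big).
$$
Then $\|v-u_0\|\le C\ell\delta$. Expanding about $u_0$, the interactions longer than $r\delta$ contribute to $\|v\|_N^2$ at most
$$
(1-L^{-1})\|\nabla u_0\|^2+C\ell^2r^{-2}L^{-2}+O(\delta).
$$
The retained short interactions stay within slabs on which $v$ is independent of $x_1$. They contribute at most $L^{-1}\sum_{i\ge2}\|\partial_iu_0\|^2+O(\delta)$. Thus (2.2) gives
$$
(f,u_N-u_0)\ge L^{-1}\|\partial_1u_0\|^2-CL^{-3/2}-O(\delta).
$$
It follows that $\liminf_{\delta\to0}\|S_N-S_0\|/(\delta+\kappa)\ge cL^{1/4}$, which is unbounded as $r\to0$.

### 4.2. The seven ball approximations

Let $d=2$. Take a shape-regular, quasi-uniform triangulation with maximal diameter $h$, and put $\varepsilon=h/\delta$.

Three of the strategies in [3, 5] use inscribed polygons. For *regular*, we take a regular polygon with $n\asymp\delta/h$ sides. The *nocaps* polygon is the convex hull of the points where the circle meets mesh edges. The *approxcaps* polygon adds a bounded number of vertices on each arc.

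The other four strategies include a whole triangle $T$ in $N(x)$ when $\varrho_T(x)<\delta$. For *3vertices*, *123vertices* and *23vertices*, $\varrho_T(x)$ is respectively the largest, smallest and middle distance from $x$ to the vertices of $T$. For *barycenter*, it is the distance to the barycenter $b_T$.

**Theorem 4.3.** Assume that $\gamma$ is Lipschitz on $[1/2,2)$ with $\gamma(1)>0$, and that $\varepsilon$ is sufficiently small.

- (a) For regular, nocaps and approxcaps, $\|S_N-S_0\|\asymp\delta+\varepsilon^2$.
- (b) For 3vertices and 123vertices, $\|S_N-S_0\|\asymp\delta+\varepsilon$.
- (c) For barycenter and 23vertices, $\|S_N-S_0\|\le C(\delta+\varepsilon^2)$. If $\gamma$ is constant on $(0,2)$, the matching lower bound holds for barycenter on every such mesh, and for 23vertices on equilateral meshes.

*Proof.* The polygons in (a) have $O(1/\varepsilon)$ vertices and sides of length $O(h)$. So Corollary 3.5(b) applies with $a=0$.

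For the other strategies, $|\varrho_T(x)-|x-y||\le h$ whenever $y\in T$. Thus Theorem 3.6 applies with $\eta=\varepsilon$ and $\tau\le C\varepsilon$.

Let $y\in T$ and $x=y+r\omega$, with $|\omega|=1$ and $\delta/2\le r\le2\delta$. For $v\in T$, we have $|x-v|=r-\omega\cdot(v-y)+O(h^2/\delta)$. Therefore
$$
\varrho_T(x)=r-\varphi_y(\omega)+O(h^2/\delta).
$$
For 3vertices, 123vertices and 23vertices, $\varphi_y(\omega)$ is respectively the minimum, maximum and median of $\omega\cdot(v_i-y)$ over the vertices $v_i$. For barycenter, $\varphi_y(\omega)=\omega\cdot(b_T-y)$. Since $N^*(y)=\{\varrho_T<\delta\}$, polar coordinates give
$$
M^*(y)=-\frac{\gamma(1)}{\delta}\int_{\mathbb S^1}\varphi_y(\omega)\,\omega\omega^T\,d\omega+O(\varepsilon^2).
$$
Only the even part of $\varphi_y$ contributes to this integral.

In case (b), the even part is $\mp w_T(\omega)/2$, where $w_T(\omega)$ is the width of $T$ in the direction $\omega$. The width is at least the length of the projection of the longest edge. Hence $M^*\ge c\varepsilon I$ for 3vertices, and $M^*\le-c\varepsilon I$ for 123vertices. Applying (3.1) and (3.4) to a fixed nonzero $u_0\in C_c^\infty(\Omega)$ gives
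$$
\|S_N-S_0\|\ge c\varepsilon-C(\delta^2+\varepsilon^2).
$$
Theorems 3.1 and 3.6 also give $c\delta-C\varepsilon\le\|S_N-S_0\|\le C(\delta+\varepsilon)$. Adding a small multiple of this lower bound to the previous one proves (b).

In case (c), $\varphi_y$ is odd, so $|M^*|\le C\varepsilon^2$. By (3.4), $\|S_N-S_\delta\|\le C(\varepsilon^2+\varepsilon\delta^{1/2})$. Theorem 3.1 and Young's inequality give
$$
c\delta-C\varepsilon^2\le\|S_N-S_0\|\le C(\delta+\varepsilon^2).
$$
Appendix A proves $\|S_N-S_0\|\ge c\varepsilon^2-C\delta^2$ in the stated cases. The two lower bounds combine as before. ∎

Thus barycenter and 23vertices are as accurate in order as nocaps, although they misplace a fraction of order $\varepsilon$ of the ball. A cancellation for barycenter was suggested in [3], in the different regime of fixed $\delta$.

### 4.3. Finite element approximations

We now allow nonzero volume data, as in [6]. Let $\Omega$ be a Lipschitz polytope, and let the kernel be integrable. Take a shape-regular simplicial mesh of size $h\le\delta$ fitted to $\Omega$, with piecewise linear interpolant $I_h$. Let $V_h\subset L^2(\Omega)$ be a finite-dimensional space containing the continuous piecewise linear functions in $H_0^1(\Omega)$. This includes the conforming DG space used in [5].

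Let $U\in C_c^4(\mathbb R^d)$ be an extension of the local solution, with $-\Delta U=f$ in $\Omega$. Assume that $\|f_\delta-f\|_{L^2(\Omega)}\le C\delta^2$. On the collar $\Omega_\delta^c=\{x\notin\Omega:\operatorname{dist}(x,\Omega)<\delta\}$, prescribe data $g_h$ with $|g_h-U|\le C\delta^2$. The discrete solution is determined by
$$
u_h=g_h\ \text{on }\Omega_\delta^c,\qquad (u_h-I_hU)|_\Omega\in V_h,\qquad (u_h,v)_N=(f_\delta,v)\quad\forall v\in V_h .
$$

**Theorem 4.4.** Assume that $B_{(1-\eta)\delta}(x)\subset N(x)\subset B_\delta(x)$ for all $x$, with $\eta\le1/2$. Then
$$
\|u_h-U\|_{L^2(\Omega)}\le C\big(\delta^2+\tau(\eta)+h^2/\delta\big).
$$
In particular, for nocaps in the plane,
$$
\|u_h-U\|_{L^2(\Omega)}\le C\big(\delta^2+(h/\delta)^\lambda\big),
$$
with $\lambda=2$ if $\gamma$ is bounded on $(1/2,1)$, and $\lambda=4$ if $\gamma(t)\le C(1-t)$ there.

*Proof.* Extend $u_h$ by $I_hU$ beyond the collar. Write $u_h=I_hU+g+e$, where $e\in V_h$, and $g$ is supported in the collar with $|g|\le C\delta^2$. Let $w_h\in V_h$ solve $(w_h,v)_N=(e,v)$ for all $v\in V_h$. Then $\|w_h\|_N\le C\|e\|$, and
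$$
\|e\|^2=\big[(f_\delta,w_h)-(U,w_h)_\delta\big]+\mathcal D(U,w_h)+(U-I_hU,w_h)_N-(g,w_h)_N .
$$
Integrability gives $\|v\|_N\le C\delta^{-1}\|v\|$. Together with (2.8) and (3.5), this bounds the first three terms by $C(\delta^2+\tau+h^2/\delta)\|e\|$. It also gives $\|g\|_N\le C\delta^{3/2}$.

Let $w_0=S_0e$, so that $G(w_0)\le C\delta\|e\|^2$ by Theorem 3.1. A Fourier cutoff at $|\xi|=1/\delta$ gives $w_0=w_1+w_2$ with
$$
\delta\|\nabla^2w_1\|+\|\nabla w_2\|\le CG(w_0)^{1/2}.
$$
The Scott–Zhang interpolant $\Pi$ [12] is linear, preserves zero boundary values, is $H^1$-stable, and has $H^1$ error $O(h)$ on $H^2$. Hence $\|\nabla(w_0-\Pi w_0)\|\le C\delta^{1/2}\|e\|$. By Céa's lemma and Theorems 3.1 and 3.6,
$$
\|w_h-w_0\|_N\le2\|S_Ne-w_0\|_N+\|w_0-\Pi w_0\|_N\le C(\delta^{1/2}+\tau)\|e\| .
$$
Therefore $|(g,w_h-w_0)_N|\le C(\delta^2+\tau)\|e\|$.

It remains to bound $(g,w_0)_N$. Let $\Lambda=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta\}$. Cover $\Lambda$ by a bounded number of sets, each of which is moved outside $\overline\Omega$ by a single shift $z$ with $|z|\le C\delta$. On such a set,
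$$
w_0(x)=(D_{-z}w_0+z\cdot\nabla w_0)(x+z).
$$
So (2.7) gives $\|w_0\|_{L^2(\Lambda)}\le C\delta^{3/2}\|e\|$. Since $g$ and $w_0$ have disjoint supports,
$$
|(g,w_0)_N|\le C\delta^{-2}\|g\|_{L^\infty}\|w_0\|_{L^1(\Lambda)}\le C\delta^2\|e\| .
$$
Combining these estimates with $\|U-I_hU\|\le Ch^2$ proves the first assertion.

For nocaps, we may take $\eta=h^2/(4\delta^2)$, so $\tau\le C(h/\delta)^\lambda$. Finally, $h^2/\delta\le\delta^2+(h/\delta)^4$. ∎

## 5. Conclusion

For nondegenerate neighborhoods inside the ball, the correct local limit is obtained exactly when the discarded volume fraction tends to zero on average. Under either hypothesis of Theorem 3.3, the error has exact order $\delta+\kappa$. For neighborhoods that protrude slightly from the ball, a signed second moment gives the leading geometric error.

Two questions remain. Example 4.2 does not decide whether nondegeneracy alone gives the order $\delta+\kappa$ for nonintegrable pure power kernels, although Theorem 3.4 covers their convergence. Also, the lower bounds in Theorem 4.3(c) are proved only for the constant kernel and, for 23vertices, only on equilateral meshes.

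## Appendix A. Lower bounds for barycenter and 23vertices

Let $d=2$ and $\gamma_\delta=k:=4/(\pi\delta^4)$, and put $\beta=k|B_\delta|=4/\delta^2$. Fix $0\ne u=u_0\in C_c^\infty(\Omega)$, and let $f=-\Delta u$ and $e=u_N-u$. By (2.4), (2.7) and (3.6),

$$
(f,e)=\|e\|_N^2+\mathcal M^*(u)+O(\delta^2+\varepsilon\delta). \tag{A.1}
$$

It suffices to show that $|(f,e)|\ge c\varepsilon^2-C\delta^2$.

**Barycenter.** For $y\in T$, write $b=b_T$ and $p=p_T=\nabla u(b_T)$. Then $N^*(y)=B_\delta(b)$ and $M^*(y)=-\beta(y-b)(y-b)^T$. By the mesh assumptions,
$$
Q:=\beta\int\big(p\cdot(y-b)\big)^2dy\asymp\varepsilon^2,\qquad \mathcal M^*(u)=-Q+O(\varepsilon^2h).
$$
We show that $\|e\|_N^2$ cannot cancel $-Q$.

By (2.8), $\|e\|_N^2=\mathcal D(u,e)+O(\delta^2)\|e\|_N$. In $\mathcal D(u,e)$, replace $u(x)-u(y)$ by $p\cdot(x-y)$. The pointwise change is $O(\delta^2)$ and is supported in a bounded set, so by (2.6) the total change is $O(\varepsilon\delta)\|e\|_N$. Separating the terms containing $e(y)$ and $e(x)$, we obtain

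$$
\|e\|_N^2=\beta\int e(y)\,p\cdot(b-y)\,dy+\sum_Tp_T\cdot\Big(\int_T\Psi-|T|\Psi(b_T)\Big)+O(\delta^2+\varepsilon\delta)\|e\|_N, \tag{A.2}
$$

where
$$
\Psi(y)=k\int_{B_\delta(y)}(x-y)e(x)\,dx=\nabla(\phi_\delta*e)(y).
$$

Here $\phi=\frac2\pi(1-|z|^2)_+$. Its Fourier transform is a multiple of $J_2(|\xi|)/|\xi|^2$, so it is $O((1+|\xi|)^{-5/2})$. Hence
$$
|\Psi|_{H^{3/2}}^2\le C\delta^{-3}\int\min\{|\xi|^2,\delta^{-2}\}|\hat e|^2\,d\xi\le C\delta^{-3}\|e\|_N^2 .
$$
The last step follows by averaging the square of the first estimate in (2.6) over $z\in B_\delta$.

The barycenter quadrature rule is exact for affine functions, and $H^{3/2}(T)$ embeds in $C(\overline T)$. The fractional Bramble–Hilbert lemma [7] therefore gives
$$
\Big|\int_T\Psi-|T|\Psi(b_T)\Big|\le Ch^{5/2}|\Psi|_{H^{3/2}(T)} .
$$
Only $O(h^{-2})$ triangles have $p_T\ne0$. By Cauchy–Schwarz, the sum in (A.2) is $O(\varepsilon^{3/2})\|e\|_N$.

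Let $\bar e$ be the elementwise mean of $e$, with value $\bar e_T$ on $T$. Since $b-y$ has mean zero on each triangle, the first term on the right of (A.2) is at most $Q^{1/2}\beta^{1/2}\|e-\bar e\|$. On the other hand,
$$
\begin{aligned}
\|e\|_N^2&=\beta\|e-\bar e\|^2+k\sum_T|T|\int_{B_\delta(b_T)}(e-\bar e_T)^2\\
&\ge\beta\big(1+(1-2\varepsilon)^2\big)\|e-\bar e\|^2\ \ge\ \tfrac32\beta\|e-\bar e\|^2 .
\end{aligned}
$$
To see the first inequality, fix a triangle $T'$. The triangles $T$ with $T'\subset B_\delta(b_T)$ cover $B_{\delta-2h}(b_{T'})$, and for each of them $\int_{T'}(e-\bar e_T)^2\ge\int_{T'}(e-\bar e_{T'})^2$.

It follows that
$$
\|e\|_N\le(2Q/3)^{1/2}+C(\delta^2+\varepsilon\delta+\varepsilon^{3/2}).
$$
Substitution in (A.1) gives $(f,e)\le-c\varepsilon^2+C\delta^2$ for small $\varepsilon$.

**23vertices on an equilateral mesh.** Let $T$ have center $b$ and circumradius $R=h/\sqrt3$. Let $\varphi(\omega)$ be the median of $\omega\cdot(v_i-b)$. The set $U_T=\{\varrho_T<\delta\}$ is star-shaped about $b$, with radial function
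$$
r=\varphi+(\delta^2-R^2+\varphi^2)^{1/2}.
$$
Therefore
$$
\tfrac14r^4=\tfrac14\delta^4+\delta^3\varphi+\delta^2\big(2\varphi^2-\tfrac12R^2\big)+O(\delta h^3).
$$
The function $\varphi$ is odd and is distributed as $R\sin t$, with $t$ uniform on $[-\pi/6,\pi/6]$. So its mean is zero and its mean square is less than $R^2/10$.

By symmetry, the mean of $M^*$ over $T$ is a multiple of $I$. The mean of $|y-b|^2$ over $T$ is $R^2/4$, so the trace of this matrix is
$$
k\Big(\tfrac\pi2\delta^4-\int_{U_T}|x-b|^2dx-\tfrac14R^2|U_T|\Big)
\ge k\pi\delta^2R^2\Big(\tfrac35-\tfrac14-C\varepsilon\Big)\ge c\varepsilon^2 .
$$
Since $|M^*|\le C\varepsilon$, we obtain $\mathcal M^*(u)\ge c\varepsilon^2-C\varepsilon h$. Now (A.1) gives $(f,e)\ge c\varepsilon^2-C\delta^2$. ∎
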